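\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sf}{\mathsf{S}}
\newcommand{\Pf}{\mathsf{P}}
\newcommand{\Bf}{\mathsf{B}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Cb}{\operatorname{Cb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\renewcommand{\phi}{\varphi}
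\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Bounded quantifier alternation for\\ trivial theories of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A trivial strongly minimal theory becomes model complete once the elements of a model are named [Goncharov, Harizanov, Laskowski, Lempp, McCoy, 2003], and similar bounds on quantifier complexity hold for all trivial theories of rank one [Dolich, Laskowski, Raichev, 2006; Laskowski, 2009]. However, model completeness fails in rank two [Marker, 1989], and without triviality even uncountable categoricity gives no bound [Andrews, 2013]. In this paper we settle the case of arbitrary finite rank. We prove that in a trivial superstable theory of $\U$-rank at most $n$, in any language, every formula is equivalent to a Boolean combination of $\Sigma_{12n+2}$-formulas. No constants are needed, and the linear dependence on $n$ is optimal. In particular, every trivial uncountably categorical theory with a computable model is arithmetical.
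\end{abstract}

\section{Introduction}

The number of quantifier alternations needed to describe the definable sets of a structure is a basic measure of its complexity. It governs how the theory of the structure can be axiomatised and, if the structure is computable, how hard the theory is to decide. One would expect stability theory to say nothing about this measure. Its notions depend only on the family of definable sets, whereas the number of alternations depends on the language.

Nevertheless, Goncharov, Harizanov, Laskowski, Lempp, and McCoy~\cite{GHLLM} proved that every trivial strongly minimal theory is model complete after naming constants for a model, whatever its language. Dolich, Laskowski, and Raichev~\cite{DLR} extended this to trivial uncountably categorical theories of Morley rank one. Laskowski~\cite{Las09} then treated all trivial weakly minimal theories: after naming a model, every formula is equivalent to a Boolean combination of existential formulas. This work grew into the theory of mutually algebraic structures~\cite{Las13,Las15}.

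All these results concern rank one. As noted in~\cite{DLR}, a construction of Marker~\cite{Marker} gives trivial totally categorical theories of rank two that are not model complete after naming any set of constants. Finite rank alone gives no bound at all. Goncharov and Khoussainov~\cite{GK} constructed, for every $k\ge1$, an uncountably categorical theory of Turing degree $\mathbf 0^{(k)}$ with a computable model, and Andrews~\cite{Andrews} constructed one of degree $\mathbf 0^{(\omega)}$. In the latter theory the alternation hierarchy cannot collapse, as a collapse would make the theory arithmetical.

This leaves the question whether triviality bounds the number of alternations in every finite rank. To our knowledge, no bound was known even for uncountably categorical theories of rank two. The aim of this paper is to answer the question.

\subsection*{Contribution}

We write $a\ind_C b$ when $a$ and $b$ are independent over $C$ in the sense of forking.

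\begin{definition}
A complete theory has \emph{rank at most $n$} if it is superstable and every $1$-type has $\U$-rank at most $n$. A stable theory is \emph{trivial} if for every set $C$, any three tuples $a,b,c$ that are pairwise independent over $C$ satisfy $c\ind_C ab$.
\end{definition}

\begin{example}\label{ex:main}
\begin{enumerate}
\item An infinite graph of bounded degree has a trivial theory of rank one.
\item The set of edges of an infinite complete graph, with the ternary relation ``$x,y,z$ form a triangle'', has a trivial theory of rank two.
\item An uncountably categorical theory has finite Morley rank~\cite{Baldwin}, which bounds its $\U$-rank. It is trivial precisely when its strongly minimal sets have trivial geometry~\cite{Goode}.
\end{enumerate}
\end{example}

Let $B\Sigma_k$ denote the set of Boolean combinations of $\Sigma_k$-formulas. Our main result is the following.

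\begin{theorem}\label{thm:main}
Let $T$ be a theory, in an arbitrary language, all of whose completions are trivial and of rank at most $n$. Then every formula is equivalent modulo $T$ to a $B\Sigma_{12n+2}$-formula.
\end{theorem}

Unlike in the rank one results above, no constants are added to the language. We derive Theorem~\ref{thm:main} from a statement about sentences.

\begin{theorem}\label{thm:equiv}
Let $\A$ and $\B$ be structures in the same language whose theories are trivial and of rank at most $n$. If $\A$ and $\B$ satisfy the same $\Sigma_{12n+2}$-sentences, then they are elementarily equivalent.
\end{theorem}

The theorem of~\cite{GHLLM} arose from computable model theory, and implies that a computable model of a trivial strongly minimal theory is $\mathbf 0''$-decidable. We obtain an analogue in every finite rank.

\begin{corollary}\label{cor:comp}
Let $T$ be a complete trivial theory of rank at most $n$. Then $T$ is axiomatised by $\Pi_{12n+4}$-sentences, and the elementary diagram of every computable model of $T$ is computable in $\mathbf 0^{(12n+4)}$. In particular, a trivial uncountably categorical theory with a computable model is arithmetical.
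\end{corollary}

Conversely, a standard construction shows that Theorem~\ref{thm:main} is optimal up to a constant factor.

\begin{theorem}\label{thm:lower}
For every $n\ge1$ there are a trivial, $\omega$-categorical, $\omega$-stable theory of rank $n$ and a formula that is not equivalent in this theory to any $\Sigma_n$-formula, even one with parameters.
\end{theorem}

\subsection*{Discussion}

\paragraph{The hypotheses}
The example of Andrews shows that triviality cannot be omitted from Theorem~\ref{thm:main}. The bound on the rank is needed as well: there is a trivial $\omega$-stable theory in which every type has finite $\U$-rank and the alternation hierarchy does not collapse (Section~\ref{sec:lower}).

\paragraph{Related work}
For finite graphs, Gajarsk\'y, Pilipczuk, Soko\l owski, Stamoulis, and Toru\'nczyk~\cite{GPSST} proved that on a class of tree rank $d$ every formula is equivalent to one with at most $3d$ alternations. Our induction uses the same accounting as theirs: a unit of rank costs a constant number of quantifier blocks, and all finite thresholds are absorbed into the lengths of the blocks. Their inductive step rests on Gaifman locality and a splitter game. These tools are not available here, since our structures need not be sparse.

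The exchange of small sets in Section~\ref{sec:patterns} is a relative version of Laskowski's component maps for mutually algebraic structures~\cite{Las13}. The facts about triviality that we use are due to Goode~\cite{Goode} and Buechler~\cite{Buechler}. The trees in the proof of Theorem~\ref{thm:lower} are an infinite variant of those of Chandra and Harel~\cite{CH}.

\section{Proof overview}

To prove Theorem~\ref{thm:equiv}, we take $\A$ and $\B$ saturated and of the same cardinality, and construct an isomorphism. We define sets $X_0,\ldots,X_n$ of imaginary elements, called \emph{layers}. The layer $X_0$ is the universe, the elements of $X_i$ have rank at most $n-i$, and we equip $X_i$ with the relations defined by $B\Sigma_{12i}$-formulas. The last layer consists of algebraic elements, so its copies in $\A$ and $\B$ are easily matched. The main step lifts an isomorphism from $X_{i+1}$ to $X_i$.

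Let $X=X_i$. The next layer $Y$ consists of codes for the limits of sequences of distinct elements of $X$, with respect to formulas of low complexity. For instance, in Example~\ref{ex:main}(2), a sequence of edges through a vertex has that vertex as its limit. The rank drops because trivial theories of finite rank are one-based. An isomorphism on $Y$ extends to the set $Z$ of elements that are algebraic over $Y$ by a formula of low complexity.

We then show that the elements of $X$ are of two kinds. An element $a$ of the first kind lies in a small set that has many interchangeable copies, and such sets can be matched by a back-and-forth argument. An element $a$ of the second kind is algebraic, by a formula of low complexity, over elements of $X\setminus\acl(a)$. The core of the proof is Proposition~\ref{prop:core}, which places these elements in $Z$.

The difficulty is that triviality is a statement about forking for all formulas, while $Y$ records only formulas of low complexity. A dependence may be witnessed only by formulas that $Y$ does not see. We get around this in Lemma~\ref{lem:corr}, by passing from a partial type to a completion of maximum rank. When the variables are tied together by a finite-to-finite correspondence, the maximum is attained in all coordinates at once, and then triviality can be applied. Sunflower arguments reduce the general case to this one.

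\section{Preliminaries}

\paragraph{Formulas}
The sets $\Sigma_0=\Pi_0$ consist of quantifier-free formulas. A $\Sigma_{k+1}$-formula has the form $\exists\bar x\,\phi$ with $\phi\in B\Sigma_k$, and a $\Pi_{k+1}$-formula is the negation of one. We identify equivalent formulas. Thus $B\Sigma_k\subseteq\Sigma_{k+1}\cap\Pi_{k+1}$, and for $k\ge1$ the set $\Sigma_k$ is closed under conjunction, disjunction, and existential quantification. For a set of formulas $\Phi$, the \emph{$\Phi$-type of $\bar b$ over $C$} consists of the instances of formulas from $\Phi$, with parameters in $C$, that are true of $\bar b$. If $C$ is not mentioned, it is empty. For a tuple $\bar b=(b_1,\ldots,b_s)$ and $I\subseteq\{1,\ldots,s\}$, we write $\bar b_I$ for the subtuple indexed by $I$, and $I^c$ for the complement of $I$.

\paragraph{Stability theory}
We refer to~\cite{Pillay,Shelah} for the following standard facts. Fix a language $L$, and put $\lambda=|L|+\aleph_0$ and $\kappa=(2^\lambda)^{++}$. A set is \emph{small} if it has size less than $\kappa$. A complete superstable $L$-theory with infinite models has a saturated model $\A$ of size $\kappa$. We work with imaginaries throughout: elements, algebraic closures, and submodels are taken in $\A^{\mathrm{eq}}$. A \emph{small model} is a small elementary submodel of $\A$. A \emph{global type} is a complete type over $\A$. It is \emph{nowhere realised} if it contains no formula $x_i=a$ with $a\in\A$.

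Suppose that the theory has rank at most $n$. Then the ranks of types in any fixed imaginary sort have a finite bound, and $\U(ab/C)=\U(a/Cb)+\U(b/C)$. An extension of a type is non-forking if and only if it has the same rank. A type over a small model $M$ has a unique global non-forking extension, and this extension is invariant under $\Aut(\A/M)$. A finite tuple is independent over $M$ from all but finitely many terms of any sequence that is independent over $M$. Every global type in at most $\lambda$ variables is non-forking over some small model.

\begin{fact}\label{fact:majority}
Let $p(\bar x)$ be a global type that does not fork over a small model $M$, and let $(\bar b_t)_{t\in\N}$ be a Morley sequence of $p$ over $M$. For every formula $\theta(\bar x,\bar y)$ there is $N\in\N$ such that for every $\bar c$ and any $2N+1$ indices $t$, we have $\theta(\bar x,\bar c)\in p$ if and only if $\theta(\bar b_t,\bar c)$ holds for a majority of these indices.
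\end{fact}

\paragraph{Triviality}
A stable theory is \emph{one-based} if any two sets $C,D$ are independent over $\acl(C)\cap\acl(D)$. Equivalently, for every tuple $b$ and model $M$, the canonical base $\Cb(b/M)$ is contained in $\acl(b)$.

\begin{fact}[Goode~\cite{Goode}; see also Buechler~\cite{Buechler}]\label{fact:goode}
A trivial theory of finite rank is one-based, and the condition defining triviality holds for tuples of imaginaries too.
\end{fact}

We use triviality in the following form, called total triviality in~\cite{Goode}.

\begin{lemma}\label{lem:total}
In a trivial theory of finite rank, $c\ind_C a$ and $c\ind_C b$ imply $c\ind_C ab$.
\end{lemma}
\begin{proof}
Let $D=\acl(Ca)\cap\acl(Cb)$. One-basedness gives $a\ind_D b$. The assumptions give $c\ind_D a$, $c\ind_D b$, and $c\ind_C D$. By triviality $c\ind_D ab$, and we conclude by transitivity.
\end{proof}

\section{Closures and codes}\label{sec:tools}

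In this section and the next, $\A$ and $\B$ are saturated $L$-structures of size $\kappa$ whose theories are trivial and of finite rank. We do not assume that they are elementarily equivalent. Whatever we define or prove in $\A$ applies to $\B$ as well. All maps preserve sorts.

A \emph{sort} is the quotient of a power of the universe by an $L$-formula that defines an equivalence relation in both structures. A formula with variables in such sorts can be pulled back to an $L$-formula about representatives. We call it $\Sigma_k$ if there is a $\Sigma_k$-formula equivalent to this pull-back in both $\A$ and $\B$, and similarly for $\Pi_k$ and $B\Sigma_k$. The usual closure properties persist, because a quantifier over a sort pulls back to a block of quantifiers of the same kind.

We also fix $j\in\N$, and measure complexity relative to $j$ by writing
\[
\Sf_k=\Sigma_{j+k},\qquad \Pf_k=\Pi_{j+k},\qquad \Bf_k=B\Sigma_{j+k}.
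\]
A \emph{$k$-sort} is a sort whose equality relation is $\Bf_k$. When we say that a map between subsets of $\A$ and $\B$ \emph{preserves} $\Bf_k$-formulas, we include sentences.

\subsection{Algebraic closure of bounded complexity}

A formula $\phi(x,\bar y)$ is \emph{uniformly algebraic} in $x$ if there is $N\in\N$ such that for every value of $\bar y$ it has at most $N$ solutions.

\begin{definition}
For $k\ge1$ and a set $C$, let $\cl_k(C)$ be the set of those elements of $(k-1)$-sorts that satisfy $\phi(x,\bar c)$, for some tuple $\bar c$ from $C$ and some uniformly algebraic $\Sf_k$-formula $\phi(x,\bar y)$.
\end{definition}

The set $C$ need not be small. Clearly, $\cl_k(C)$ is monotone in $k$ and in $C$, and contains all elements of $C$ that lie in $(k-1)$-sorts. The next lemma will often be used without mention.

\begin{lemma}\label{lem:cl}
\begin{enumerate}
\item If $D\subseteq C\cup\cl_k(C)$, then $\cl_k(D)\subseteq\cl_k(C)$.
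\item If an $\Sf_k$-formula over $C$, with one variable of a $(k-1)$-sort, has finitely many solutions, then they belong to $\cl_{k+1}(C)$. Hence, for a $\Bf_k$-formula and a $k$-sort, they belong to $\cl_{k+2}(C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take the conjunction of the witnessing formulas and quantify existentially over the parameters from $D\setminus C$. For (2), replace $\phi(x,\bar y)$ by $\phi(x,\bar y)\wedge\exists^{\le N}x'\,\phi(x',\bar y)$, where $N$ is the number of solutions. This is a uniformly algebraic $\Bf_k$-formula.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $k\ge1$, and let $C\subseteq\A$ and $D\subseteq\B$ consist of elements of $(k-1)$-sorts. Every bijection $\sigma\colon C\to D$ preserving $\Bf_k$-formulas extends to a bijection $\cl_k(C)\to\cl_k(D)$ preserving $\Bf_k$-formulas.
\end{lemma}
\begin{proof}
For each $a\in\cl_k(C)$ fix a witnessing formula $\phi_a(x,\bar c_a)$, taking $x=a$ if $a\in C$. The bound on the number of solutions of $\phi_a$ is a $\Pf_k$-sentence, so it holds in $\B$. Thus the solutions of $\phi_a(x,\sigma\bar c_a)$ form a finite subset $F_a$ of $\cl_k(D)$.

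We look for a map $f\in\prod_a F_a$ such that every $\Sf_k$-formula true of a tuple $\bar a$ from $\cl_k(C)$ is true of $f(\bar a)$. The solvability of finitely many of these requirements is expressed by an $\Sf_k$-formula over $C$, which $\sigma$ preserves. So $f$ exists by compactness of the product. It extends $\sigma$, and it is injective because inequality is $\Sf_k$. In the same way we obtain $g\colon\cl_k(D)\to\cl_k(C)$ extending $\sigma^{-1}$.

The map $gf$ sends the finite solution set of each $\phi_a(x,\bar c_a)$ injectively into itself. Hence $gf$ is a bijection, and every finite tuple is fixed by a positive power of it. Therefore an $\Sf_k$-formula true of $f(\bar a)$ is true of $\bar a$. Symmetrically, $fg$ is a bijection, so $f$ is onto.
\end{proof}

\subsection{Sunflowers}

Let $\pi(x_1,\ldots,x_s)$ be a partial type and let $\bar b$ realise it. A set of indices $I$ is \emph{movable at $\bar b$} if $\pi(\bar x_I,\bar b_{I^c})$ extends to a nowhere realised global type. The empty set is always movable.

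\begin{lemma}\label{lem:sunflower}
Let $k\ge1$, let $\pi(x_1,\ldots,x_s)$ be a set of $\Sf_k$-formulas over $C$ with variables of $0$-sorts, and let $\bar b$ realise $\pi$. If $I$ is an inclusion-maximal set movable at $\bar b$, then $b_i\in\cl_{k+1}(C)$ for all $i\notin I$.
\end{lemma}
\begin{proof}
Assume that $\pi$ is closed under conjunction. For $\theta\in\pi$, a \emph{$(J,N)$-sunflower} with \emph{kernel} $\bar c$ is a sequence of $N$ solutions of $\theta$ that are equal to $\bar c$ on $J^c$, and take pairwise distinct values in each coordinate from $J$. Given a finite set $F$, at most $s|F|$ members of a sunflower have an entry from $F$ in a coordinate from $J$. So by compactness, $J$ is movable at $\bar b$ if and only if $\bar b_{J^c}$ is the kernel of a $(J,N)$-sunflower for all $\theta\in\pi$ and all $N$.

By maximality, we can fix $\theta\in\pi$ and $N\ge2$ such that $\bar b_{J^c}$ is not the kernel of a $(J,N)$-sunflower for any $J\supsetneq I$. Let $\alpha(\bar x_{I^c})$ say that $\bar x_{I^c}$ is the kernel of an $(I,sN)$-sunflower, and that $\bar x_{J^c}$ is not the kernel of a $(J,N)$-sunflower for any $J\supsetneq I$. This is a $\Bf_k$-formula over $C$ true of $\bar b_{I^c}$.

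We claim that the number of solutions of $\alpha$ is bounded in terms of $s$ and $N$, for all values of its parameters. By the sunflower lemma of Erd\H os and Rado~\cite{ER}, among sufficiently many solutions there are $N$ that agree outside a non-empty set $I'\subseteq I^c$ and take pairwise distinct values in each coordinate from $I'$. Each of them is the kernel of an $(I,sN)$-sunflower. So we can greedily extend them to solutions of $\theta$ that also take pairwise distinct values in each coordinate from $I$. The result is an $(I\cup I',N)$-sunflower forbidden by $\alpha$. This proves the claim. The projection of $\alpha$ to any coordinate is now a uniformly algebraic $\Sf_{k+1}$-formula.
\end{proof}

\subsection{Codes}

Let $\theta(\bar x,\bar y)$ be a $\Bf_k$-formula and let $N\in\N$. A list $(\bar b_0,\ldots,\bar b_{2N})$ determines the set of those $\bar c$ for which $\theta(\bar b_t,\bar c)$ holds for a majority of indices $t$. Let $S_{\theta,N}$ be the sort of such lists, modulo determining the same set. We treat its elements as the sets they determine. The formula $\bar y\in e$ is $\Bf_k$, and the formula saying that a list represents $e$ is $\Pf_{k+1}$. In particular, $S_{\theta,N}$ is a $(k+1)$-sort.

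An element $e\in S_{\theta,N}$ is a \emph{$\theta$-code} of a global type $p(\bar x)$ if $e=\{\bar c:\theta(\bar x,\bar c)\in p\}$. Such a code is definable over the canonical base of $p$. So it belongs to every small model over which $p$ does not fork.

A sequence $(\bar b_t)_{t\in\N}$ \emph{converges} to $e\in S_{\theta,N}$ if any $2N+1$ of its terms represent $e$. This is expressed by a set of $\Pf_{k+1}$-formulas. In this case, for every $\bar c$, the truth value of $\theta(\bar b_t,\bar c)$ differs from that of $\bar c\in e$ for at most $N$ indices $t$. Hence $e$ is a $\theta$-code of every \emph{limit type} of the sequence, that is, of the limit of the types $\tp(\bar b_t/\A)$ along any non-principal ultrafilter. Conversely, by Fact~\ref{fact:majority}, for every $\theta$ a Morley sequence of $p$ converges to a $\theta$-code of $p$.

\section{Reducing the rank}\label{sec:step}

\begin{definition}\label{def:layer}
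A \emph{layer} $X$ of \emph{level $j$} and \emph{rank at most $m$} is a pair of sets $X^\A\subseteq\A$ and $X^\B\subseteq\B$ such that:
\begin{enumerate}
\item every element of $X^\A\cup X^\B$ has $\U$-rank at most $m$ over $\emptyset$, and lies in a sort whose equality is $B\Sigma_j$;
\item if an element of $\A$ or $\B$ has the same sort and $B\Sigma_j$-type as an element of $X^\A\cup X^\B$, then it belongs to $X^\A\cup X^\B$.
\end{enumerate}
An \emph{isomorphism} of $X$ is a bijection $X^\A\to X^\B$ preserving $B\Sigma_j$-formulas.
\end{definition}

This section is devoted to the proof of the following statement.

\begin{theorem}\label{thm:step}
Let $X$ be a layer of level $j$ and rank at most $m$, where $m\ge1$. There is a layer $Y$ of level $j+12$ and rank at most $m-1$ such that if $Y$ has an isomorphism, then so does $X$.
\end{theorem}

Fix such a layer $X$. We omit the superscript when working in a single structure. A global type in one variable is \emph{in $X$} if it contains the $\Bf_0$-type of an element of $X$.

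\subsection{The next layer}

For $k\in\N$, let $Y_k$ be the set of elements $e$ of the sorts $S_{\theta,N}$, with $\theta(x,\bar y)\in\Bf_k$, such that some sequence of distinct elements of $X$ with a common $\Bf_0$-type converges to $e$.

\begin{lemma}\label{lem:Y}
\begin{enumerate}
\item For every $\theta\in\Bf_k$, every non-algebraic global type in $X$ has a $\theta$-code in $Y_k$.
\item If an element $e'$ of $\A$ or $\B$ realises the $\Sf_{k+2}$-type of an element $e\in Y_k$, then $e'\in Y_k$.
\item Every element of $Y_k$ has rank at most $m-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take a Morley sequence. For (2), take a sequence witnessing $e\in Y_k$. Its convergence to $e$, the distinctness of its terms, and their $\Bf_0$-type are expressed by $\Pf_{k+1}$-formulas. The solvability of finitely many of them is an $\Sf_{k+2}$-property of $e$. By saturation there is such a sequence for $e'$, and its terms lie in $X$ by Definition~\ref{def:layer}.

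For (3), let $p$ be a limit type of a sequence witnessing $e\in Y_k$. It is a non-algebraic type in $X$. Let $b$ realise $p$ over a small model $M$ over which $p$ does not fork. Then $b\in X$ and $b\notin\acl(e)$. Since $e$ is definable over $\Cb(b/M)$, one-basedness gives $e\in\acl(b)$. Thus $m\ge\U(b)=\U(b/e)+\U(e)\ge1+\U(e)$.
\end{proof}

In each of the two structures, put
\[
Y=Y_{10},\qquad Z=\cl_{12}(Y_{10}),\qquad Z^-=\cl_{10}(Y_7).
\]
By Lemma~\ref{lem:Y}, $Y$ is a layer of level $j+12$ and rank at most $m-1$. We have $Y_7\subseteq Z^-\subseteq Z$ and $Y\subseteq Z$, as well as $\cl_{10}(Z^-)=Z^-$ and $\cl_{12}(Z)=Z$. These sets, like $X$, are invariant under automorphisms. The auxiliary set $Z^-$ is useful because membership in it is simple enough to be recorded by codes in $Y$:
\begin{equation}\label{eq:Zminus}
\text{every realisation of the $\Sf_{10}$-type of a tuple from $Z^-$ lies in $Z^-$.}
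\end{equation}
Indeed, let $\phi(z,\bar e)$ witness $z\in\cl_{10}(Y_7)$, and let $z'$ realise the $\Sf_{10}$-type of $z$. By saturation there is $\bar e'$ such that $(z',\bar e')$ realises the $\Sf_{10}$-type of $(z,\bar e)$. Then $\phi(z',\bar e')$ holds, and $\bar e'$ lies in $Y_7$ by Lemma~\ref{lem:Y}(2).

The main technical statement of the paper is the following. Its proof spans the next two subsections.

\begin{proposition}\label{prop:core}
Let $e$ be an element of a $1$-sort. If $e\in\cl_3(X\setminus\acl(e))$, then $e\in Z$.
\end{proposition}

\subsection{Finite correspondences}

A formula $\chi(x_1,\ldots,x_s)$, possibly with parameters, is a \emph{finite correspondence} with \emph{bound} $N$ if for every $i$ and every value of $x_i$ it has at most $N$ solutions. The next lemma is where triviality enters, beyond its consequence of one-basedness.

\begin{lemma}\label{lem:corr}
Let $\Gamma(x_1,\ldots,x_s)$ be a consistent set of formulas over $\A$ that contains a finite correspondence, and let $M$ be a small model. Suppose that for each $i$, the set $P_i$ of global types in the variable $x_i$ that are consistent with $\Gamma$ is invariant under $\Aut(\A/M)$. Then $\Gamma$ extends to a global type that does not fork over $M$.
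\end{lemma}
\begin{proof}
Let $Q$ be a global completion of $\Gamma$ of maximum rank, and let $q_i$ be its restriction to $x_i$. In a realisation of $\Gamma$, the whole tuple is algebraic over $\A$ together with any one coordinate. So every completion of $\Gamma$ has the same rank as each of its restrictions to a single variable. It follows that $q_i$ has maximum rank in $P_i$, for every $i$.

Let $q_i'$ be the global non-forking extension of $q_i|M$. We claim that $q_i'\in P_i$. Since $P_i$ is a closed set of types, it suffices to show that $q_i'$ contains every formula $\theta(x_i,\bar c)$ that belongs to all members of $P_i$. Let $(\bar c_t)_{t\in\N}$ be a Morley sequence of $\tp(\bar c/M)$ in $\A$. By the invariance of $P_i$, we have $\theta(x_i,\bar c_t)\in q_i$ for all $t$. A realisation of $q_i$ in an elementary extension is independent over $M$ from some $\bar c_t$. For this $t$ we get $\theta(x_i,\bar c_t)\in q_i'$. Hence $\theta(x_i,\bar c)\in q_i'$, by the invariance of $q_i'$.

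The claim gives $\U(q_i|M)=\U(q_i')\le\U(q_i)$. So no $q_i$ forks over $M$, and by Lemma~\ref{lem:total} neither does $Q$.
\end{proof}

We will apply the lemma when $\Gamma$ is the $\Sf_k$-type of a tuple $\bar b$ over a set $C\subseteq\A$, where $k\ge1$ and $\bar b$ may lie in an elementary extension. As $\Sf_k$ is closed under conjunction and existential quantification, $P_i$ is then the set of global types containing the $\Sf_k$-type of $b_i$ over $C$.

\begin{lemma}\label{lem:joint}
Let $1\le k\le7$, and let $Q(x_1,\ldots,x_s)$ be a global type whose restriction to each variable is a non-algebraic type in $X$. Suppose that $Q$ contains a finite correspondence $\chi(\bar x,\bar c)$ with $\chi\in\Sf_k$. Then for every $\psi(\bar x,\bar y)\in\Bf_{k-1}$, the type $Q$ has a $\psi$-code in $Z^-$.
\end{lemma}
\begin{proof}
Let $N$ be a bound for $\chi(\bar x,\bar c)$. Let $(\bar b_t)_{t\in\N}$ be a Morley sequence of $Q$ over a small model that contains $\bar c$ and over which $Q$ does not fork. Then, for suitable codes $v$ and $e_{i,\theta}$:
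\begin{enumerate}
\item[(a)] $\chi(\bar x,\bar c)$ is a finite correspondence with bound $N$, satisfied by every $\bar b_t$;
\item[(b)] the sequence $(\bar b_t)$ converges to the $\psi$-code $v$;
\item[(c)] for all $i$ and all $\theta(x_i,\bar y)\in\Sf_k$, the sequence $(b_{t,i})$ converges to the $\theta$-code $e_{i,\theta}$.
\end{enumerate}
The codes $e_{i,\theta}$ form a small subset $E$ of $Y_k$. Conditions (a)--(c) on $v$, $\bar c$, and $(\bar b_t)$ are expressed by $\Pf_{k+1}$-formulas over $E$. Let $M$ be a small model containing $E$. We show that every realisation $v'$ of the $\Sf_{k+2}$-type of $v$ over $E$ belongs to $M$.

By saturation, there are $\bar c'$ and $(\bar b_t')$ satisfying (a)--(c) with $v'$ in place of $v$. Let $Q'$ be a limit type of $(\bar b_t')$, and let $\Gamma$ be the set of $\Sf_k$-formulas in $Q'$. By (a), $\Gamma$ contains a finite correspondence. By (c), its formulas in the variable $x_i$ alone are the formulas $\theta(x_i,\bar d)$ with $\bar d\in e_{i,\theta}$, and this set is invariant under $\Aut(\A/M)$. Lemma~\ref{lem:corr} yields a global type $Q''\supseteq\Gamma$ that does not fork over $M$. Both $\psi$ and $\neg\psi$ are $\Sf_k$, so $Q'$ and $Q''$ contain the same instances of $\psi$. By (b), $v'$ is a $\psi$-code of $Q''$, and hence $v'\in M$.

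Thus the $\Sf_{k+2}$-type of $v$ over $E$ has a small set of realisations. By saturation, it contains a formula with finitely many solutions. Therefore $v\in\cl_{k+3}(E)\subseteq Z^-$.
\end{proof}

The second application of Lemma~\ref{lem:corr} concerns two elements of $X$ that are linked over $Z^-$.

\begin{lemma}\label{lem:pair}
Let $\chi(x,y,\bar z)$ be a $\Bf_7$-formula that, for every value of $\bar z$, is a finite correspondence in $(x,y)$ with bound $N$. Suppose that $\chi(d,b,\bar c)$ holds, where $d,b\in X$, $b\notin\acl(d)$, and $\bar c$ lies in $Z^-$. Then $d\in Z$.
\end{lemma}
\begin{proof}
Suppose that $d\notin Z$. We first find one element linked to many copies of $d$, and then show that this is impossible.

\emph{Step I: many copies.}
Let $r(y)$ be a global non-forking extension of $\tp(b/d)$. This is a non-algebraic type in $X$. For each formula $\gamma$ in the $\Sf_{10}$-type of $\bar c$, let
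\[
\omega_\gamma(y,x):=\exists\bar z\,\bigl(\chi(x,y,\bar z)\wedge\gamma(\bar z)\bigr).
\]
This is an $\Sf_{10}$-formula, so $r$ has an $\omega_\gamma$-code $r_\gamma\in Y$. The element $d$ satisfies all the $\Bf_{10}$-formulas
\begin{equation}\label{eq:first}
x\in r_\gamma.
\end{equation}

Since $d\notin Z=\cl_{12}(Z)$, every $\Bf_{10}$-formula over $Z$ true of $d$ has infinitely many solutions. So the $\Bf_{10}$-type of $d$ over $Z$ extends to a non-algebraic global type $p$ in $X$. For each $\theta(x,\bar w)\in\Sf_8$ choose a $\theta$-code $e_\theta\in Y$ of $p$. For all $\bar w$ from $Z^-$ we have $\theta(d,\bar w)\leftrightarrow\bar w\in e_\theta$. By~\eqref{eq:Zminus} and saturation, every such tuple $\bar w$ satisfies a parameter-free $\Sf_{10}$-formula $\delta$ for which $d$ satisfies
\begin{equation}\label{eq:second}
\forall\bar w\,\bigl(\delta(\bar w)\to(\theta(x,\bar w)\leftrightarrow\bar w\in e_\theta)\bigr).
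\end{equation}
This is a $\Pf_{10}$-formula over $Y$.

There are at most $\lambda$ formulas~\eqref{eq:first} and~\eqref{eq:second}, and all of them belong to $p$. Hence they have distinct common solutions $d_u$, for $u<(2^\lambda)^+$. By~\eqref{eq:second}, each $d_u$ has the same $\Sf_8$-type over $Z^-$ as $d$. Let $b^*\in\A$ realise $r$ over the small set of all $d_u$. By~\eqref{eq:first}, $\omega_\gamma(b^*,d_u)$ holds for all $\gamma$ and $u$. By saturation and~\eqref{eq:Zminus}, for every $u$ there is a tuple $\bar c_u$ from $Z^-$ such that $\chi(d_u,b^*,\bar c_u)$ holds.

\emph{Step II: counting.}
Let $M$ be a model of size $\lambda$ containing $d$ and $b^*$. Let $\Gamma_u$ be the $\Sf_8$-type of $(d_u,b^*)$ over $Z^-$. It contains the finite correspondence $\chi(x,y,\bar c_u)$. Its restrictions to $x$ and $y$ are the $\Sf_8$-types of $d$ and $b^*$ over $Z^-$. These are invariant under $\Aut(\A/M)$, because $Z^-$ is invariant. By Lemma~\ref{lem:corr}, $\Gamma_u$ extends to a global type $Q_u$ that does not fork over $M$.

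There are at most $2^\lambda$ such types, so $Q_{u_0}=\dots=Q_{u_N}$ for some distinct $u_0,\ldots,u_N$. This type contains $\chi(x,y,\bar c_{u_0})$. Since $\neg\chi$ is $\Sf_8$ and $\bar c_{u_0}$ lies in $Z^-$, it follows that $\chi(d_{u_i},b^*,\bar c_{u_0})$ holds for all $i\le N$. This contradicts the bound $N$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:core}}

We first use Lemma~\ref{lem:joint} to discard parameters from $X$, until the remaining ones are interalgebraic with $e$ over $Z^-$.

\begin{lemma}\label{lem:eliminate}
Let $k\in\{3,5\}$, and let $e$ be an element of a $1$-sort with $e\in\cl_k\bigl(Z^-\cup(X\setminus\acl(e))\bigr)$. Then there is a finite tuple $\bar d$ from $X\setminus\acl(e)$ such that
\[
e\in\cl_{k+2}(Z^-\cup\bar d)\qquad\text{and}\qquad\bar d\subseteq\cl_{k+2}(Z^-\cup\{e\}).
\]
\end{lemma}
\begin{proof}
A \emph{presentation} of $e$ consists of a $\Bf_k$-formula $\psi(x,\bar y,\bar z)$, a tuple $\bar c$ from $Z^-$, and a tuple $\bar d$ from $X\setminus\acl(e)$, such that $\psi(e,\bar d,\bar c)$ holds and the number of solutions of $\psi(x,\bar b,\bar c)$ has a finite bound independent of $\bar b$. By assumption, a presentation exists. Choose one in which $\bar d$ is as short as possible. Lemma~\ref{lem:cl}(2) gives $e\in\cl_{k+2}(Z^-\cup\bar d)$.

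Let $\pi(\bar y)$ consist of $\psi(e,\bar y,\bar c)$ and the $\Bf_0$-types of the entries of $\bar d$. This is a set of $\Sf_{k+1}$-formulas over $e\bar c$, and all its realisations lie in $X$. Call a realisation \emph{good} if it has no entry in $\acl(e)$. We show that no non-empty set is movable at a good realisation. Lemma~\ref{lem:sunflower}, applied to $\bar d$, then finishes the proof.

Suppose otherwise, and choose a good realisation $\bar b$ and a non-empty set $I$ movable at $\bar b$, with $|I|$ minimum. Let $Q(\bar y_I)$ be a nowhere realised global type extending $\pi(\bar y_I,\bar b_{I^c})$. Take a small model $M$ containing $e$, $\bar c$, and $\bar b$. Let $\bar b'$ agree with $\bar b$ on $I^c$ and realise $Q|M$ on $I$. The entries of $\bar b'_I$ lie outside $M$, so $\bar b'$ is a good realisation too.

Fix $i\in I$. By the minimality of $|I|$, no non-empty subset of $I\setminus\{i\}$ is movable at $\bar b'$. Applying Lemma~\ref{lem:sunflower} to $\pi(\bar y_{I\setminus\{i\}},b_i',\bar b_{I^c})$, we get $b_l'\in\cl_{k+2}(M\cup\{b_i'\})$ for all $l\in I$. The conjunction of the witnessing formulas, over all $i,l\in I$, is an $\Sf_{k+2}$-formula over $M$. It is a finite correspondence, and it belongs to $Q$.

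Now regard $\psi$ as a formula in $\bar y_I$ with parameter variables $(x,\bar y_{I^c},\bar z)$. As $k+2\le7$, Lemma~\ref{lem:joint} gives a $\psi$-code $v\in Z^-$ of $Q$. Consider the $\Bf_k$-formula
\[
(x,\bar y_{I^c},\bar c)\in v,
\]
whose parameters lie in $Z^-$. It is true of $(e,\bar b_{I^c})$. For any value of $\bar y_{I^c}$, its solutions $x$ all satisfy $\psi$ when $\bar y_I$ realises $Q$, so their number obeys the same bound as before. We have found a presentation of $e$ with the shorter tuple $\bar b_{I^c}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Suppose that $e\notin Z$. Lemma~\ref{lem:eliminate} with $k=3$ gives a tuple $\bar d$ from $X\setminus\acl(e)$ such that $e\in\cl_5(Z^-\cup\bar d)$ and $\bar d\subseteq\cl_5(Z^-\cup\{e\})$. Since $e\notin Z$, some entry $d$ of $\bar d$ lies outside $Z$.

Let $\bar d'$ realise $\tp(\bar d/e)$ with $\bar d'\ind_e\bar d$. As $Z^-$ is invariant, we have $e\in\cl_5(Z^-\cup\bar d')$, and so $d\in\cl_5(Z^-\cup\bar d')$. The entries of $\bar d'$ lie in $X\setminus\acl(d)$, because they are not algebraic over $e$ and are independent from $d$ over $e$. So we can apply Lemma~\ref{lem:eliminate} to $d$, with $k=5$. We obtain a tuple $\bar b$ from $X\setminus\acl(d)$ such that $d\in\cl_7(Z^-\cup\bar b)$ and $\bar b\subseteq\cl_7(Z^-\cup\{d\})$. Since $d\notin Z^-$, some entry $b$ of $\bar b$ lies outside $Z^-$.

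Choose an $\Sf_7$-formula $\beta(x,y,\bar z)$, uniformly algebraic in $y$, and a tuple $\bar c$ from $Z^-$ such that $\beta(d,b,\bar c)$ holds. We claim that for some $\theta(x)$ in the $\Bf_0$-type of $d$, the formula $\beta(x,b,\bar c)\wedge\theta(x)$ has finitely many solutions. If not, then $\beta(x,b,\bar c)$ belongs to a non-algebraic global type $p$ in $X$. Let $u\in Y_7$ be a $\beta$-code of $p$. The $\Bf_7$-formula $(y,\bar c)\in u$ is true of $b$, and has finitely many solutions because $\beta$ is uniformly algebraic in $y$. Hence $b\in\cl_9(Z^-)\subseteq Z^-$, a contradiction.

Let $N$ be the number of solutions in the claim, and put
\[
\chi(x,y,\bar z):=\beta(x,y,\bar z)\wedge\theta(x)\wedge\exists^{\le N}x'\,\bigl(\beta(x',y,\bar z)\wedge\theta(x')\bigr).
\]
This $\Bf_7$-formula is true of $(d,b,\bar c)$. It is a finite correspondence in $(x,y)$, with a bound independent of $\bar z$. Lemma~\ref{lem:pair} gives $d\in Z$, contrary to the choice of $d$.
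\end{proof}

\subsection{Patterns}\label{sec:patterns}

We now describe the part of $X$ that lies outside $Z$.

\begin{definition}
Let $\bar x$ be a non-empty tuple of at most $\lambda$ variables of $0$-sorts. A \emph{scheme} $\mathbf e$ assigns an element $e_\phi$ of some sort $S_{\phi,N}$ to each $\Bf_0$-formula $\phi(\bar x,\bar y)$. Here $\phi$ uses finitely many variables of $\bar x$, and $\bar y$ is a finite tuple of variables of $0$-sorts. An \emph{instance} of $\mathbf e$ is a tuple $\bar w$ of distinct elements of $X$ such that
\[
\phi(\bar w,\bar c)\iff\bar c\in e_\phi\qquad\text{for all $\phi$ and all tuples $\bar c$ from $X\setminus\bar w$.}
\]
A \emph{pattern} is a scheme whose entries $e_\phi$ lie in $Z$ and which, for every small set, has an instance disjoint from that set. An element is \emph{free} if it belongs to an instance of a pattern.
\end{definition}

\begin{lemma}\label{lem:instance}
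Let $\bar w$ be an instance of a scheme $\mathbf e$. If $(\bar w',\mathbf e')$, taken in $\A$ or in $\B$, realises the $\Pf_1$-type of $(\bar w,\mathbf e)$, then $\bar w'$ is an instance of $\mathbf e'$.
\end{lemma}
\begin{proof}
The entries of $\bar w'$ are distinct and lie in $X$, as $\Bf_0\subseteq\Pf_1$. Let $\bar c'$ be a tuple from $X\setminus\bar w'$. Every $\Sf_1$-formula true of $(\bar w',\mathbf e')$ is true of $(\bar w,\mathbf e)$. So by saturation there is $\bar c$ such that $(\bar w,\mathbf e,\bar c)$ and $(\bar w',\mathbf e',\bar c')$ have the same $\Bf_0$-type. Then $\bar c$ lies in $X\setminus\bar w$. The required equivalences are $\Bf_0$-formulas, so they transfer from the first triple to the second.
\end{proof}

\begin{lemma}\label{lem:free}
Every element of $X\setminus Z$ is free.
\end{lemma}
\begin{proof}
Let $a\in X\setminus Z$ and put $C=\cl_3(X\setminus\acl(a))$. By Proposition~\ref{prop:core}, $a\notin C$. Let $\bar w$ enumerate $X\setminus C$. This set contains $a$ and is contained in $\acl(a)$, so it has size at most $\lambda$.

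Apply Lemma~\ref{lem:sunflower} to the $\Sf_2$-type over $C$ of a finite subtuple of $\bar w$. Since $\cl_3(C)=C$ contains no entry of $\bar w$, the set of all coordinates is movable. By compactness, the $\Sf_2$-type of $\bar w$ over $C$ extends to a nowhere realised global type $p(\bar x)$.

Take a small model $M$ containing $a$ over which $p$ does not fork, and a Morley sequence of $p$ over $M$. All entries of its terms lie in $X\setminus M$. For each $\phi\in\Bf_0$, the sequence converges to a $\phi$-code $e_\phi\in M$ of $p$. This code lies in a $1$-sort, and the $\Pf_1$-formula saying that a list represents it shows that $e_\phi\in\cl_3(X\setminus M)$. As $\acl(a)\subseteq M$, we get $e_\phi\in C$. As $\acl(e_\phi)\subseteq M$, Proposition~\ref{prop:core} gives $e_\phi\in Z$.

Let $\mathbf e=(e_\phi)$. Since $X\setminus\bar w\subseteq C$ and $p$ contains the $\Bf_0$-type of $\bar w$ over $C$, the tuple $\bar w$ is an instance of $\mathbf e$. Since $\mathbf e$ lies in $C$, the type $p$ also contains the $\Pf_1$-type of $\bar w$ over $\mathbf e$. So for every small set $S$, a realisation of $p$ over $S\cup\mathbf e$ is an instance of $\mathbf e$, by Lemma~\ref{lem:instance}, and it is disjoint from $S$. Thus $\mathbf e$ is a pattern.
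\end{proof}

\begin{lemma}\label{lem:swap}
\begin{enumerate}
\item Let $(\bar w_1,\ldots,\bar w_r)$ and $(\bar v_1,\ldots,\bar v_r)$ each consist of pairwise disjoint tuples, where $\bar w_i$ and $\bar v_i$ are instances of the same pattern. Then the two families have the same $\Bf_0$-type over every finite tuple $\bar c$ from $X$ that is disjoint from both.
\item Let $W$ be the union of a small family of pairwise disjoint instances of patterns, and let $\bar w$ be an instance of a pattern. If $\bar w\setminus W$ is non-empty, then it is an instance of a pattern.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), choose a third such family, disjoint from the first two and from $\bar c$. Pass from either given family to the third by replacing one tuple at a time. By the definition of an instance, no replacement changes the $\Bf_0$-type over $\bar c$.

For (2), regard $X$ as a structure with the relations defined by parameter-free $\Bf_0$-formulas. By (1) with $r=2$, exchanging two disjoint instances of a pattern, while fixing everything else, is an automorphism of this structure. We call it a \emph{swap}.

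Let $\bar w$ be an instance of the pattern $\mathbf e$. Every swap $\tau$ satisfies
\begin{equation}\label{eq:swap}
\bar c\in e_\phi\iff\tau\bar c\in e_\phi\qquad\text{for all $\phi$ and all tuples $\bar c$ from $X$.}
\end{equation}
Indeed, take an instance $\bar w'$ of $\mathbf e$ that is disjoint from $\bar c$ and from the elements moved by $\tau$. The two sides of~\eqref{eq:swap} are equivalent to $\phi(\bar w',\bar c)$ and $\phi(\bar w',\tau\bar c)$, respectively, and $\tau$ fixes $\bar w'$.

Let $\bar d=\bar w\setminus W$, and let $\mathbf e'$ be the restriction of $\mathbf e$ to formulas in the corresponding variables. Let $\bar c$ be a finite tuple from $X\setminus\bar d$. It meets finitely many of the instances forming $W$. Swap these with instances that are disjoint from each other and from $W\cup\bar w\cup\bar c$. The resulting automorphism $\tau$ fixes $\bar d$, and $\tau\bar c$ is disjoint from $\bar w$. Hence
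\[
\phi(\bar d,\bar c)\iff\phi(\bar d,\tau\bar c)\iff\tau\bar c\in e_\phi\iff\bar c\in e_\phi,
\]
so $\bar d$ is an instance of $\mathbf e'$. Finally, given a small set $S$, swap $\bar w$ with an instance of $\mathbf e$ disjoint from $S\cup\bar w$. By~\eqref{eq:swap}, the image of $\bar d$ is an instance of $\mathbf e'$, and it is disjoint from $S$. So $\mathbf e'$ is a pattern.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:step}}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
We have seen that $Y$ is a layer of the required level and rank. Suppose that it has an isomorphism. By Lemma~\ref{lem:extend}, this extends to a bijection $\sigma\colon Z^\A\to Z^\B$ preserving $\Bf_{12}$-formulas. By Definition~\ref{def:layer}, $\sigma$ maps $X^\A\cap Z^\A$ onto $X^\B\cap Z^\B$. As $\sigma$ preserves $\Sf_2$-formulas, saturation gives the following.
\begin{itemize}
\item[$(\ast)$] For all small tuples $\bar z$ from $Z^\A$ and $\bar w$ from $\A$, there is $\bar w'$ in $\B$ such that $(\bar w',\sigma\bar z)$ realises the $\Pf_1$-type of $(\bar w,\bar z)$.
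\end{itemize}

Let $\mathbf e$ be a pattern in $\A$. For every small cardinal $\mu$, it has $\mu$ pairwise disjoint instances. Taking $\mu=(2^\lambda)^+$, we find infinitely many pairwise disjoint instances with the same $\Pf_1$-type $\Gamma(\bar x,\mathbf e)$ over $\mathbf e$. By $(\ast)$, the type $\Gamma(\bar x,\sigma\mathbf e)$ has infinitely many pairwise disjoint realisations in $\B$. By saturation, it has a realisation disjoint from any given small set. So $\sigma\mathbf e$ is a pattern, by Lemma~\ref{lem:instance}. Moreover, if $z\in Z^\A$ belongs to an instance of $\mathbf e$, then $(\ast)$ and Lemma~\ref{lem:instance} show that $\sigma z$ belongs to an instance of $\sigma\mathbf e$. The same statements hold for $\sigma^{-1}$. Together with Lemma~\ref{lem:free}, this shows that $\sigma$ restricts to a bijection between the non-free elements of $X^\A$ and those of $X^\B$.

We match the free elements by a back-and-forth construction of length at most $\kappa$. At each stage we have a small family of pairwise disjoint instances $\bar w_\alpha$ of patterns $\mathbf e_\alpha$ in $\A$, and a family of pairwise disjoint instances $\bar v_\alpha$ of the patterns $\sigma\mathbf e_\alpha$ in $\B$. Suppose that a free element $a\in X^\A$ is not yet covered. By Lemma~\ref{lem:swap}(2), it belongs to an instance $\bar w$ of a pattern $\mathbf e$ that is disjoint from all $\bar w_\alpha$. We pair $\bar w$ with an instance of $\sigma\mathbf e$ disjoint from all $\bar v_\alpha$. Free elements of $X^\B$ are treated symmetrically. In the end we obtain a bijection $f\colon X^\A\to X^\B$ that maps each $\bar w_\alpha$ to $\bar v_\alpha$ and agrees with $\sigma$ on non-free elements.

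It remains to check that $f$ preserves $\Bf_0$-formulas. Consider finitely many of the chosen instances, say $\bar w_1,\ldots,\bar w_r$, and a finite tuple $\bar z$ of non-free elements of $X^\A$. By $(\ast)$ and Lemma~\ref{lem:instance}, there are pairwise disjoint instances $\bar w_i'$ of $\sigma\mathbf e_i$ such that $(\bar w_1',\ldots,\bar w_r',\sigma\bar z)$ has the same $\Bf_0$-type as $(\bar w_1,\ldots,\bar w_r,\bar z)$. The entries of $\sigma\bar z$ are not free, so they lie in none of the tuples $\bar w_i'$ and $\bar v_i$. By Lemma~\ref{lem:swap}(1), the tuple $(\bar v_1,\ldots,\bar v_r,\sigma\bar z)$ has this $\Bf_0$-type too.
\end{proof}

\section{Bounded alternation}

We can now prove the upper bounds stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
If one of the structures is finite, then agreement on $\Sigma_1$-sentences already makes them isomorphic. Otherwise, we may replace them by saturated models of their theories of size $\kappa$.

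The universes of $\A$ and $\B$ form a layer $X_0$ of level $0$ and rank at most $n$. By Theorem~\ref{thm:step}, there are layers $X_1,\ldots,X_n$, where $X_i$ has level $12i$ and rank at most $n-i$, such that an isomorphism of $X_{i+1}$ yields an isomorphism of $X_i$.

We use the notation of Section~\ref{sec:tools} with $j=12n$. All elements of $X_n$ are algebraic over $\emptyset$, so $X_n$ is small. By Definition~\ref{def:layer} and saturation, each of them satisfies a parameter-free $\Bf_0$-formula with finitely many solutions. Thus $X_n\subseteq\cl_2(\emptyset)$ in both structures. By assumption, the empty map preserves $\Bf_2$-formulas. Lemma~\ref{lem:extend} extends it to a bijection between the two sets $\cl_2(\emptyset)$ preserving $\Bf_2$-formulas, and this restricts to an isomorphism of $X_n$. Hence $X_0$ has an isomorphism, which means that $\A\cong\B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
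Let $\bar a$ and $\bar b$ be finite tuples with the same $B\Sigma_{12n+2}$-type, in models $\A$ and $\B$ of $T$. Naming constants preserves triviality and the bound on the rank. So Theorem~\ref{thm:equiv} applies to $(\A,\bar a)$ and $(\B,\bar b)$, and the two tuples have the same complete type. Since $B\Sigma_{12n+2}$ is closed under Boolean combinations, the theorem follows by compactness.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:comp}]
Put $k=12n+2$. By Theorem~\ref{thm:main}, for every $\psi(x,\bar y)\in B\Sigma_k$ there is $\psi'(\bar y)\in B\Sigma_k$ such that $T$ proves the $\Pi_{k+2}$-sentence
\begin{equation}\label{eq:elim}
\forall\bar y\,\bigl(\exists x\,\psi(x,\bar y)\leftrightarrow\psi'(\bar y)\bigr).
\end{equation}
By induction on formulas, these sentences reduce every formula to a $B\Sigma_k$-formula. So, together with the $B\Sigma_k$-sentences of $T$, they axiomatise $T$.

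In a computable model, the oracle $\mathbf 0^{(k+2)}$ decides all $\Pi_{k+2}$-sentences with parameters. Given $\psi$, it can therefore find $\psi'$ by searching for a true sentence of the form~\eqref{eq:elim}. Working from the innermost quantifiers outwards, it reduces any given formula to a $B\Sigma_k$-formula, which it then evaluates. The last assertion follows because uncountably categorical theories have finite rank.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Define countable rooted trees $A_k$ and $E_k$, as structures with the binary parent relation. The tree $A_1$ is a single vertex, and $E_1$ is a root with one child. In $A_{k+1}$, the subtrees rooted at the children of the root are infinitely many copies of $E_k$. In $E_{k+1}$, they are infinitely many copies of each of $A_k$ and $E_k$. Let $F_n$ be the countable forest consisting of infinitely many copies of each of $A_n$ and $E_n$.

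\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We take the theory of $F_n$. Give the roots depth $1$, and count every vertex among its own ancestors. The orbit of a finite tuple is determined by the finite forest formed by its ancestors, labelled with the isomorphism types of the subtrees rooted at them. So the theory is $\omega$-categorical, and counting types shows that it is $\omega$-stable. A vertex of depth $n+1$ is interalgebraic with its parent, and every other vertex has infinitely many conjugates over its proper ancestors. Forking has the usual description for forests of bounded depth: two sets are independent over $C$ precisely when all their common ancestors of depth at most $n$ are ancestors of elements of $C$. Hence the theory is trivial and has rank $n$.

Write $(S,\bar a)\le_0(S',\bar b)$ if the two tuples have the same quantifier-free type. Write $(S,\bar a)\le_{k+1}(S',\bar b)$ if for every finite $\bar c$ in $S$ there is $\bar d$ in $S'$ with $(S',\bar b\bar d)\le_k(S,\bar a\bar c)$. By induction on $k$, the relation $\le_k$ transfers $\Sigma_k$-formulas from left to right. For trees, we always include the root in the distinguished tuple. By answering in each component separately, we see that $\le_k$ is preserved under disjoint unions, and under joining a family of trees by a new root.

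We claim that $A_k\le_k E_k$. For $k=1$ this holds because $A_1$ embeds in $E_1$. A finite tuple $\bar c$ in $A_{k+1}$ meets finitely many subtrees at the children of the root, all isomorphic to $E_k$. Copy it to a tuple $\bar d$ in subtrees of $E_{k+1}$ of the same kind. Match the remaining subtrees of the two trees bijectively. Each remaining subtree $S$ of $E_{k+1}$ is a copy of $A_k$ or $E_k$, so $S\le_k E_k$. Thus $(E_{k+1},\bar d)\le_k(A_{k+1},\bar c)$, which proves the claim.

The root of $E_1$ is distinguished from that of $A_1$ by having a child. The root of $E_{k+1}$ is distinguished from that of $A_{k+1}$ by having a child that is the root of a copy of $A_k$. By induction, some formula $\phi(x)$ defines in $F_n$ the roots of the components isomorphic to $A_n$. Given parameters $\bar c$, choose the root $a$ of a copy of $A_n$ and the root $e$ of a copy of $E_n$, in components disjoint from $\bar c$. Deleting either of these components leaves the same forest, up to isomorphism over $\bar c$. Therefore $(F_n,\bar c a)\le_n(F_n,\bar c e)$. Since $\phi$ is true of $a$ and false of $e$, it is not equivalent to a $\Sigma_n$-formula over $\bar c$. By $\omega$-categoricity, this covers parameters from every model.
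\end{proof}

The same argument applies in the disjoint union of all the forests $F_n$, where each is marked by its own unary predicate and has its own symbol for the parent relation. The theory of this union is trivial and $\omega$-stable, and each of its types has finite $\U$-rank. Its alternation hierarchy does not collapse.

\section{Open problems}

Let $f(n)$ be the least number that can replace $12n+2$ in Theorem~\ref{thm:main}. Since $B\Sigma_{n-1}\subseteq\Sigma_n$, our results give $n\le f(n)\le12n+2$. We have not optimised the constant, and it would be interesting to determine $f$ exactly. The theories in Theorem~\ref{thm:lower} are not uncountably categorical, so the optimal bound for uncountably categorical theories may be smaller.

It is also natural to ask whether Theorem~\ref{thm:main} extends to all one-based theories of finite rank, possibly with another bound. The rank of the next layer drops in this generality too. However, Lemma~\ref{lem:corr} fails for the correspondence $y=x+a$ in a vector space when $a\notin M$, so the lifting of isomorphisms would need a different argument.

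\begin{thebibliography}{99}

\bibitem{Andrews}
U.~Andrews.
The degrees of categorical theories with recursive models.
\emph{Proc. Amer. Math. Soc.} 141 (2013), 2501--2514.

\bibitem{Baldwin}
J.~T. Baldwin.
$\alpha_T$ is finite for $\aleph_1$-categorical $T$.
\emph{Trans. Amer. Math. Soc.} 181 (1973), 37--51.

\bibitem{Buechler}
S.~Buechler.
Locally modular theories of finite rank.
\emph{Ann. Pure Appl. Logic} 30 (1986), 83--94.

\bibitem{CH}
A.~Chandra and D.~Harel.
Structure and complexity of relational queries.
\emph{J. Comput. System Sci.} 25 (1982), 99--128.

\bibitem{DLR}
A.~Dolich, M.~C. Laskowski, and A.~Raichev.
Model completeness for trivial, uncountably categorical theories of Morley rank 1.
\emph{Arch. Math. Logic} 45 (2006), 931--945.

\bibitem{ER}
P.~Erd\H os and R.~Rado.
Intersection theorems for systems of sets.
\emph{J. London Math. Soc.} 35 (1960), 85--90.

\bibitem{GPSST}
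J.~Gajarsk\'y, M.~Pilipczuk, M.~Soko\l owski, G.~Stamoulis, and S.~Toru\'nczyk.
Elementary first-order model checking for sparse graphs.
In \emph{Proceedings of LICS 2024}, 36:1--36:14. ACM, 2024.

\bibitem{GHLLM}
S.~S. Goncharov, V.~S. Harizanov, M.~C. Laskowski, S.~Lempp, and C.~F.~D. McCoy.
Trivial, strongly minimal theories are model complete after naming constants.
\emph{Proc. Amer. Math. Soc.} 131 (2003), 3901--3912.

\bibitem{GK}
S.~S. Goncharov and B.~Khoussainov.
Complexity of categorical theories with computable models.
\emph{Algebra and Logic} 43 (2004), 365--373.

\bibitem{Goode}
J.~B. Goode.
Some trivial considerations.
\emph{J. Symbolic Logic} 56 (1991), 624--631.

\bibitem{Las09}
M.~C. Laskowski.
The elementary diagram of a trivial, weakly minimal structure is near model complete.
\emph{Arch. Math. Logic} 48 (2009), 15--24.

\bibitem{Las13}
M.~C. Laskowski.
Mutually algebraic structures and expansions by predicates.
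\emph{J. Symbolic Logic} 78 (2013), 185--194.

\bibitem{Las15}
M.~C. Laskowski.
Characterizing model completeness among mutually algebraic structures.
\emph{Notre Dame J. Formal Logic} 56 (2015), 463--470.

\bibitem{Marker}
D.~Marker.
Non $\Sigma_n$ axiomatizable almost strongly minimal theories.
\emph{J. Symbolic Logic} 54 (1989), 921--927.

\bibitem{Pillay}
A.~Pillay.
\emph{Geometric Stability Theory}.
Clarendon Press, Oxford, 1996.

\bibitem{Shelah}
S.~Shelah.
\emph{Classification Theory and the Number of Non-Isomorphic Models}.
Second edition, North-Holland, 1990.

\end{thebibliography}

\end{document}
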